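\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\net}[2]{\ensuremath{#1\text{-}\mathrm{net}(#2)}}

\title{Pairs of MOLS of order ten satisfying three relations:\\
a special case of the Gill--Wanless theorem by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation on a net is a set of lines that covers every point an even number
of times. Gill and Wanless showed by computer that no $4$-net of order $10$
with a non-trivial relation extends to a $5$-net. We do not obtain a simpler
proof of their theorem at full strength. We prove it by hand in a special
case, which covers the six nets of dimension $34$, by showing that three
suitably overlapping relations force a net of order $3$ inside the given net.
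We also give a short parity argument that eliminates three of the five cases
in Delisle's search for nets with two relations.
\end{abstract}

\section{Introduction}

A \net{k}{n} has $n^2$ \emph{points} and $kn$ \emph{lines}, each line being a
set of $n$ points. The lines fall into \emph{parallel classes}
$\Pi_0,\dots,\Pi_{k-1}$. Each class partitions the points, and lines from
different classes meet exactly once. Such a net encodes $k-2$ mutually
orthogonal Latin squares (MOLS). Deleting parallel classes gives a
\emph{subnet}. A \emph{transversal} is a set of $n$ points meeting every line
once, so a further parallel class amounts to $n$ disjoint transversals.

A \emph{relation} is a set $\RR$ of lines such that each point lies on an even
number of them. That number is the \emph{weight} of the point. Relations form
an $\FF_2$-space under symmetric difference, which we write as $+$. A relation
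is \emph{trivial} if it is a union of parallel classes. A relation on a $4$-net
has \emph{type} $4^4$ if it has four lines in each class. The \emph{dimension}
of a net is the $\FF_2$-rank of its incidence matrix. For a \net{4}{10} this is
$37-r$, where $r$ is the dimension of the space of relations modulo the trivial
ones.

The main theorem of Gill and Wanless \cite{GW} is the following.

\begin{theorem}\label{t:GW}
A \net{4}{10} with a non-trivial relation is not a subnet of any \net{5}{10}.
\end{theorem}

Their proof generates all $18\,526\,320$ such nets, up to isomorphism, and
computes the transversals of each. We know of no other proof, and
\textbf{this paper falls short of supplying one}. What we prove, without a
computer and without using any result from \cite{GW}, is the following special
case.

\begin{theorem}\label{t:main}
Let $N$ be a \net{4}{10} with three linearly independent relations of type
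$4^4$, any two of which share eight lines. Then $N$ has dimension $34$, and the
lines lying in none of the three relations meet each other in nine points,
which form a \net{4}{3}. Moreover, $N$ has at most seven disjoint transversals,
so it is not a subnet of any \net{5}{10}.
\end{theorem}

Section~\ref{s:back} reviews earlier work. Section~\ref{s:rel} describes a
single relation and the ways in which two relations can overlap.
Theorem~\ref{t:main} is proved in Section~\ref{s:three}, and
Section~\ref{s:ex} constructs six non-isomorphic nets to which it applies.
Section~\ref{s:end} states what is left unproved.

\section{Background}\label{s:back}

Relations underlie the short proofs by Stinson \cite{St}, Dougherty \cite{Do}
and Ward \cite{Wa} that there is no \net{4}{6}. Howard \cite{Ho} and Dukes and
Howard \cite{DH} took the method to order $10$. In particular, Howard showed
that a \net{4}{10} has dimension at least $33$, and that its non-trivial
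relations all reduce to type $4^4$.

Delisle \cite{De} found by computer that, up to isomorphism, there are no
$4$-nets of order $10$ and dimension $33$, six of dimension $34$ and $85$ of
dimension $35$, and that none of these extends. Bright, Keita and Stevens
\cite{BKS} confirmed the enumeration with a SAT solver, and we rely on their
account of the theses \cite{De,Ho}. These searches are the closest earlier work
to ours. They divide into five cases, according to the number of parallel
classes in which two relations share exactly one line. Delisle excluded the
values $1$ and $3$ by counting, and the value $2$ by a search of $23$ days. In
\cite{BKS} the value $2$ is also excluded by an argument with a short
computation. Lemma~\ref{l:two} excludes all three values at once.

Two further ideas are borrowed. Sorting lines by the relations that contain
them follows \cite{De}. The count showing that a \net{4}{3} obstructs extension
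is classical; see Parker \cite{Pa62}. Our contribution in
Theorem~\ref{t:main} is the proof that the small net must be present.

\section{Relations of Type $4^4$}\label{s:rel}

The first lemma is known \cite{DH,GW,Ho}. We include a proof to keep the paper
self-contained.

\begin{lemma}\label{l:one}
Every non-trivial relation on a \net{4}{10} is the sum of a trivial relation
and a relation of type $4^4$. If $\RR$ has type $4^4$, then the following hold.
\begin{enumerate}
\item[(i)] A line in $\RR$ contains exactly one point of weight $4$.
\item[(ii)] Let $X_{ij}$ be the set of points of weight $2$ whose two lines of
$\RR$ belong to $\Pi_i$ and $\Pi_j$. A line meets $X_{ij}$ in an odd number of
points if and only if it belongs to $\RR\cap(\Pi_i\cup\Pi_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\RR$ be a non-trivial relation and put $\gamma_i=10-2|\RR\cap\Pi_i|$. Let
$s_i(p)=-1$ if the line of $\Pi_i$ through $p$ is in $\RR$, and $s_i(p)=1$
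otherwise. Then $s_0s_1s_2s_3=1$. Summing $s_0s_1=s_2s_3$ and its two analogues
over all points gives
\begin{equation}\label{e:gamma}
\gamma_0\gamma_1=\gamma_2\gamma_3,\qquad
\gamma_0\gamma_2=\gamma_1\gamma_3,\qquad
\gamma_0\gamma_3=\gamma_1\gamma_2.
\end{equation}
Take $\ell\in\Pi_0$ and signs $e_1,e_2,e_3$ whose product is the value of $s_0$
on $\ell$. On $\ell$, the function $(1+e_1s_1+e_2s_2+e_3s_3)/4$ is the
indicator of $(s_1,s_2,s_3)=(e_1,e_2,e_3)$. So the number of points of $\ell$
with these signs is
\begin{equation}\label{e:line}
(10+e_1\gamma_1+e_2\gamma_2+e_3\gamma_3)/4.
\end{equation}
The corresponding formula holds in each of the other classes.

If some $\gamma_i$ vanishes, then at least three do, by \eqref{e:gamma}. For a
line of the fourth class the count \eqref{e:line} is then $10/4$, which is
absurd. Hence \eqref{e:gamma} shows that the $\gamma_i$ have a common absolute
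value $\gamma>0$, and that an even number of them are negative. After adding a
trivial relation, they all equal $\gamma$. A line of $\RR$ then contains
$(10-3\gamma)/4$ points of weight $4$. As $\gamma$ is even, $\gamma=2$. This
proves the first assertion and (i).

By \eqref{e:line}, a line in $\RR\cap(\Pi_i\cup\Pi_j)$ has three points in
$X_{ij}$, and a line outside $\RR\cup\Pi_i\cup\Pi_j$ has two. All other lines
miss $X_{ij}$, which proves (ii).
\end{proof}

\begin{lemma}\label{l:two}
Two distinct relations of type $4^4$ on a \net{4}{10} either share exactly one
line in every parallel class, or share exactly two lines in every parallel
class.
\end{lemma}

\begin{proof}
Suppose that $\RR$ and $\RR'$ share $c_i$ lines of $\Pi_i$. The relation
$\RR+\RR'$ is non-empty and has $8-2c_i$ lines in $\Pi_i$, so it is
non-trivial. Lemma~\ref{l:one} gives $8-2c_i\in\{4,6\}$, that is,
$c_i\in\{1,2\}$. Now form $X_{ij}$ from $\RR$, and count its incidences with
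the lines of $\RR'$. Each point contributes an even number, so $c_i+c_j$ is
even by Lemma~\ref{l:one}(ii).
\end{proof}

\section{Nets with Three Relations}\label{s:three}

In this section $N$ has relations $\RR_1,\RR_2,\RR_3$ as in
Theorem~\ref{t:main}.

\subsection{Labels}

Give each line a \emph{label} in $V=\FF_2^3$, whose $j$th coordinate is $1$
exactly when the line is in $\RR_j$. An \emph{$x$-line} is a line with label
$x$. For each non-zero linear functional $\chi$ on $V$, the lines whose labels
satisfy $\chi(x)=1$ form a relation $\RR_\chi$.

\begin{lemma}\label{l:labels}
All seven relations $\RR_\chi$ have type $4^4$. Each parallel class has three
$0$-lines, and one $x$-line for each $x\ne0$. The dimension of $N$ is $34$.
\end{lemma}

\begin{proof}
Fix a class. By Lemma~\ref{l:two}, each $\RR_i+\RR_j$ with $i\neq j$ has four
lines in it, and $(\RR_1+\RR_2)+\RR_3$ has $\lambda\in\{4,6\}$. Every line lies
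in none or four of the $\RR_\chi$, so $4$ divides $24+\lambda$, and
$\lambda=4$. By Fourier inversion, the number of $x$-lines in the class is
$\frac18\big(10+2\sum_{\chi\ne0}(-1)^{\chi(x)}\big)$. This is $3$ if $x=0$ and
$1$ otherwise.

Suppose that a fourth relation is independent of these modulo the trivial
ones. Use it to extend the labels to $\FF_2^4$, and let $m(x)$ count the lines
of the class with extended label $x$. By Lemma~\ref{l:one} the $15$ non-trivial
Fourier coefficients of $m$ are $\pm2$. Parseval's identity gives
$\sum m(x)^2=(100+15\cdot4)/16=10=\sum m(x)$, so the extended labels are
distinct. But only two are available to the three $0$-lines. Hence $r=3$.
\end{proof}

We view $V\setminus\{0\}$ as the Fano plane. We call its lines
$\{x,y,x+y\}$ \emph{triples}, and their complements \emph{quadrangles}. The
quadrangles are the sets of four non-zero vectors with sum zero. The sum of two
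distinct elements of a quadrangle lies in the complementary triple.

The \emph{word} of a point of $N$ is $(x_0,x_1,x_2,x_3)$, where $x_i$ is the
label of its line in $\Pi_i$. The entries sum to zero. So, up to order, every
word has one of the \emph{forms}
\[
0000,\qquad 00xx,\qquad 0xyz,\qquad xxxx,\qquad xxyy,\qquad xyzw,
\]
where different letters in one form denote different non-zero labels. In the
third form $\{x,y,z\}$ is a triple, and in the last $\{x,y,z,w\}$ is a
quadrangle. Points of the last three forms are \emph{zero-free}. Let
$h_x\in\{0,1\}$ be the number of points of form $xxxx$, and $g_{xy}$ the number
of form $xxyy$. For a quadrangle $Q$, let $A_Q$ be the set of points with all
four labels in $Q$. Every zero-free point lies in some $A_Q$.

\begin{lemma}\label{l:quad}
\begin{enumerate}
\item[(i)] Each line with label in $Q$ contains exactly one point of $A_Q$.
Thus the words of $A_Q$ are the rows of a $4\times4$ array whose columns are
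permutations of $Q$.
\item[(ii)] If two distinct points of an $x$-line have forms $xxyy$ and
$xxy'y'$, then $y+y'=x$. In particular, $y\ne y'$.
\item[(iii)] For distinct non-zero $x$ and $y$, the number $h_x+h_y+g_{xy}$
depends only on $x+y$. We denote it by $p_{x+y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines with labels in $Q$ form one of the relations $\RR_\chi$, so (i) is
Lemma~\ref{l:one}(i). If $y+y'\ne x$, then some quadrangle contains $x$, $y$
and $y'$, so (ii) follows from (i).

For (iii), let $\{x,y\}$ and $\{z,w\}$ be different pairs with the same sum.
Their union is a quadrangle $Q$. In the array of $A_Q$, score $+1$ for each $x$
or $y$ and $-1$ for each $z$ or $w$. Counting by columns gives $0$. Counting by
rows gives $4(h_x+h_y+g_{xy})-4(h_z+h_w+g_{zw})$.
\end{proof}

\subsection{Concurrent Lines}

We now show, in two steps, that the four lines with any given non-zero label
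are concurrent.

\begin{lemma}\label{l:some}
We have $h_x=1$ for some $x\ne0$.
\end{lemma}

\begin{proof}
Suppose not, so that $g_{xy}=p_{x+y}$ throughout. A \emph{pairing} is one of
the three partitions $ij|kl$ of the four classes into two pairs. A point of
form $xxyy$ or $00xx$ has a pairing, given by the positions of its equal
labels. For $x\ne0$, the four $x$-lines meet in six distinct points, two for
each pairing. Two of these points with different pairings share an $x$-line. So
Lemma~\ref{l:quad}(ii) gives:
\begin{equation}\label{e:pairing}
\text{points of forms $xxyy$ and $xxy'y'$ have the same pairing unless
$y+y'=x$.}
\end{equation}

Let $t$ be the number of points of form $0000$. Nine points have $x_i=x_j=0$,
and $9-t$ of them have $x_k=x_l\ne0$. In all, seven points have $x_k=x_l\ne0$.
Hence each pairing belongs to exactly $S=t-2$ points of the forms $xxyy$. Each
non-zero $z$ is the sum of three pairs of non-zero labels, so $\sum_zp_z=S$.

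A $0$-line meets only three $x$-lines, so it has at most one point of form
$00xx$ for each of the seven $x\ne0$. As it meets nine other $0$-lines, it must
contain a point of form $0000$. Thus $t\ge3$ and $S\ge1$.

We claim that $Z=\{z:p_z>0\}$ has just one element. Suppose that
$z_1,z_2,z_3\in Z$ are independent, and let $x$ be their sum. There are points
of form $xxyy$ for each of $y=x+z_1,x+z_2,x+z_3$. By \eqref{e:pairing} all
three have the same pairing, which is one too many. So $Z$ lies in a triple
$K$. For each non-zero $x\notin K$, the $S$ points of form $xxyy$ (with $y$
varying) have the same pairing, again by \eqref{e:pairing}. Hence $S\le2$. If
$z,z'\in Z$ were distinct, the consecutive pairs of the cycle
$(x,\,x+z,\,x+z+z',\,x+z')$ would give four such points with a common pairing,
whereas each pairing has only $S$. Therefore $Z=\{z\}$ and $p_z=S$.

For $v\ne0,z$, the $S$ points of form $vv(v+z)(v+z)$ have a common pairing
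$P_v$. Since each pairing has only $S$ such points,
\begin{equation}\label{e:Pv}
P_v=P_{v'}\quad\text{if and only if}\quad v'\in\{v,v+z\}.
\end{equation}

For a pairing $P=ij|kl$, call $x_i+x_j=x_k+x_l$ the \emph{$P$-sum} of a point.
Let $f(v,P)$ be the number of zero-free points with $P$-sum $v$, where
$v\ne0,z$. Six points have $x_i,x_j\ne0$ and $x_i+x_j=v$, and six points have
$\{x_k,x_l\}=\{0,v\}$. Discarding the points common to these two sets shows
that $f(v,P)$ is also the number of points of form $00vv$ whose pairing is not
$P$. Of the six points where $v$-lines meet, four have pairing other than $P$.
Therefore
\begin{equation}\label{e:f}
f(v,P)=\begin{cases}4&\text{if }P=P_v,\\ 4-S&\text{otherwise.}\end{cases}
\end{equation}

Let $M$ be one of the four triples that avoid $z$, and let $Q$ be its
complement. No two elements of $Q$ have sum $z$, so the array of $A_Q$ is a
Latin square. Two of its columns have the same parity as permutations. They
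differ by an even derangement of $Q$, that is, by translation through some
$v\in M$. So for some pairing $P$, all four points of $A_Q$ have $P$-sum $v$.
By \eqref{e:f}, $P=P_v$.

Two of the four triples, say $M$ and $M'$ with complements $Q$ and $Q'$, yield
the same $P$. Let $v\in M$ and $v'\in M'$ be the corresponding sums. As $A_Q$
and $A_{Q'}$ are disjoint, \eqref{e:f} gives $v\ne v'$, and then \eqref{e:Pv}
gives $v'=v+z$. Let $y$ be the common element of $M$ and $M'$. Neither triple
contains $z$, so $y\notin\{v,v',z\}$. Hence $P\ne P_y$ and $f(y,P)=4-S$.

A zero-free point with a repeated label has $P$-sum $0$ or $z$. So the labels
of a point counted by $f(y,P)$ form a quadrangle whose complementary triple
contains $y$. This quadrangle is not $Q$ or $Q'$, where the $P$-sums are $v$
and $v'$. It is therefore the complement $Q''$ of $\{y,z,y+z\}$. But $Q''$
consists of two pairs with sum $z$, so $2S$ of the four points of $A_{Q''}$
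have repeated labels. Thus $4-S\le4-2S$, contradicting $S\ge1$.
\end{proof}

\begin{lemma}\label{l:all}
We have $h_x=1$ for every $x\ne0$, and the seven points of the forms $xxxx$ are
the only zero-free points.
\end{lemma}

\begin{proof}
If $h_x=1$ then, by Lemma~\ref{l:quad}(i), the point $xxxx$ is the only
zero-free point involving $x$. So it suffices to prove the first assertion.
Choose $x$ with $h_x=1$, and suppose that $h_y=0$.

Let $\ell$ be a $y$-line. Two quadrangles $Q$ contain $\{x,y\}$, and they share
no other element. For each of them, the point of $A_Q$ on $\ell$ does not
involve $x$, so it has form $yyzz$ with $z\in Q\setminus\{x,y\}$. By
Lemma~\ref{l:quad}(ii), $\ell$ thus has exactly two zero-free points in which
$y$ is repeated, of forms $yyzz$ and $yyww$, where $K=\{y,z,w\}$ is a triple.
It follows that $h_z=h_w=0$, and the same description applies to every line
with label in $K$.

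Our point of form $yyzz$ lies on two $z$-lines, each of which must also contain
a point of form $zzww$. These lines meet only once, so $g_{zw}\ge2$. Hence
$h_x+h_{x+y}+g_{x,x+y}=p_y\ge2$. As $g_{x,x+y}=0$, we get $h_{x+y}=1$. In the
same way $g_{yw},g_{yz}\ge2$, so $h_{x+z}=h_{x+w}=1$. Thus $h_v=1$ for all
non-zero $v\notin K$, and a point of form $00vv$ must have $v\in K$.

The line $\ell$ meets the other $y$-lines in three distinct points, only two of
which are zero-free. So there is a point of form $00yy$. Let $\ell_0$ be a
$0$-line through it. Twelve lines with non-zero labels outside $K$ meet
$\ell_0$. They do so at points whose non-zero labels form a triple other than
$K$, and each such triple has two elements outside $K$ and one inside. So there
are six such points, and they account for six of the nine lines with labels in
$K$ that meet $\ell_0$. The other three lines must be accounted for by points
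of form $00vv$ (two lines each) and of form $0yzw$ (three lines each). This
leaves no room for the point $00yy$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The dimension was found in Lemma~\ref{l:labels}. By Lemma~\ref{l:all} no point
has form $00xx$. So any two non-parallel $0$-lines meet in a point of form
$0000$, and these nine points form a \net{4}{3}.

Suppose that a transversal has $a$ points of form $0000$ and $d$ zero-free
points. Each of its other points lies on exactly one $0$-line. There are twelve
$0$-lines, so $4a+(10-a-d)=12$. Hence $d=3a-2\ne0$. Every transversal therefore
contains one of the seven zero-free points.
\end{proof}

\section{Six Nets of Dimension 34}\label{s:ex}

This section serves only to show the scope of Theorem~\ref{t:main}. The
construction has the same shape as Parker's \cite{Pa59}: a cyclic group of
order $7$ acts, fixing three lines in each class.

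\begin{lemma}\label{l:six}
There are six pairwise non-isomorphic nets satisfying the hypothesis of
Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
Identify $V$ with $\FF_8=\FF_2(\theta)$, where $\theta^3=\theta+1$. Let $W$ be
the set of twelve even rearrangements of $w^*=(0,\theta,\theta^2,\theta^4)$.
Take as points the $91$ words $(x,x,x,x)$ and $xw$, for $x\ne0$ and $w\in W$.
Each has sum zero. In $\Pi_i$, take a line for each non-zero value of the $i$th
coordinate. For each of the three $w\in W$ with $w_i=0$, take also a $0$-line
containing the multiples of $w$.

Any two coordinates of $W$ display each ordered pair of distinct entries of
$w^*$ once. The ratios of distinct non-zero entries are the six elements of
$\FF_8\setminus\{0,1\}$. So lines from different classes meet once, except that
the $0$-lines do not yet meet. Adding the nine points of any \net{4}{3} on the
$0$-lines gives a \net{4}{10}, and the three coordinates of the labels give the
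required relations.

By Lemma~\ref{l:labels}, the $\RR_\chi$ are the only relations of type $4^4$.
So an isomorphism between two of these nets induces an $\FF_2$-linear map on
the labels and a permutation of the classes, which together permute the twelve
spaces $\FF_8w$. The linear map normalises the multiplications of $\FF_8$, so
it has the form $x\mapsto cx^{2^j}$. Such maps permute the twelve spaces, and a
permutation of the classes does so exactly when it is even.

Number the $0$-lines of each class by $\FF_3$. Give the number $0$ to the
images of $w^*$ under the Klein four-group, and let squaring add $1$. The nine
added points now form a subset of $\FF_3^4$. Two choices give isomorphic nets
exactly when they differ by an even permutation of coordinates and a
translation by a multiple of $\mathbf1=(1,1,1,1)$.

We may choose any coset of any of the eight linear $[4,2,3]$ ternary codes $C$.
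All non-zero words of $C$ have weight $3$, so $C$ is self-orthogonal and
$\mathbf1\notin C$. No double transposition preserves $C$, because $(0,a,b,c)$
and $(a,0,c,b)$ are not orthogonal when $bc\ne0$. Hence $A_4$ has two orbits on
the codes, with stabilisers of order $3$. Such a stabiliser acts trivially on
the one-dimensional space $\FF_3^4/(C+\langle\mathbf1\rangle)$. This gives
$2\cdot3=6$ isomorphism classes.
\end{proof}

Delisle's enumeration \cite{De} found exactly six nets of dimension at most
$34$, so they are the nets of Lemma~\ref{l:six}. This identification depends on
that computation. None of our lemmas does, and nor does Theorem~\ref{t:main}.

\section{Concluding remarks}\label{s:end}

We have proved Theorem~\ref{t:GW} by hand only under the hypothesis of
Theorem~\ref{t:main}. Three things are missing from a full proof. We have not
shown by hand that dimension at most $34$ implies that hypothesis. For
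dimension $35$, Lemma~\ref{l:two} reduces five cases to two but settles
neither. For dimension $36$, which accounts for all but $91$ of the nets in
\cite{GW}, we have nothing beyond Lemma~\ref{l:one}. As far as we know, the
full theorem still rests on the enumeration of Gill and Wanless.

\end{document}
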